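\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\pv{\mathrm{p.\,v.}}

\begin{document}

\title{\bf\Large Bilinear and Triangular Hilbert Transforms along Flat Curves
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 42B25.
\endgraf {\it Key words and phrases.} Bilinear Hilbert transform, triangular Hilbert transform, flat curve.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad The bilinear Hilbert transform
$$B_\gamma(f,g)(x):=\pv\int_{-\infty}^\infty f(x+t)g(x+\gamma(t))\,\frac{dt}{t}$$
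and its triangular version are shown to be bounded for convex curves that may vanish to infinite order at the origin and grow faster than any power at infinity. For even convex curves from Hardy fields, necessary and sufficient conditions are obtained. For general curves, the doubling condition of the linear theory is shown to be insufficient.}
\end{minipage}
\end{center}

\section{Introduction}

This paper is concerned with the bilinear and the triangular Hilbert transform along a plane curve $(t,\gamma(t))$,
\begin{align*}
B_\gamma(f,g)(x)&:=\pv\int_{-\infty}^\infty f(x+t)g(x+\gamma(t))\,\frac{dt}{t},&&x\in\R,\\
T_\gamma(f,g)(x,y)&:=\pv\int_{-\infty}^\infty f(x+t,y)g(x,y+\gamma(t))\,\frac{dt}{t},&&(x,y)\in\R^2.
\end{align*}
Each has a maximal function, in which $\pv\int\cdots\frac{dt}t$ is replaced by $\sup_{R>0}\frac1{2R}\int_{-R}^R|\cdots|\,dt$. We always take $\frac1r=\frac1p+\frac1q$. We call $B_\gamma$ or $T_\gamma$ bounded if its truncations to $\varepsilon<|t|<R$ map $L^p\times L^q$ to $L^r$ uniformly.

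The linear Hilbert transform along $(t,\gamma(t))$ has the same multiplier, and its theory has included flat curves such as $e^{-1/|t|}$ since the 1980s. Let $\gamma$ be even or odd and convex on $(0,\infty)$, with $\gamma(0)=\gamma'(0)=0$. Consider the doubling condition
\begin{equation}\tag{D}
\gamma'(Ct)\ge2\gamma'(t)\quad\text{for some }C>1\text{ and all }t>0.
\end{equation}
Carlsson et al.\ \cite{CC} proved that under (D) the linear transform and its maximal function are bounded on $L^p(\R^2)$ for $1<p<\infty$. Nagel, Vance, Wainger and Weinberg \cite{NVWW} had shown that, for even $\gamma$, (D) is necessary for the $L^2$ bound of the transform.

The bilinear theory began with the theorem of Lacey and Thiele \cite{LT} for lines. X.~Li \cite{Li} treated $B_\gamma$ for monomials, and X.~Li and Xiao \cite{LX} treated polynomials. Lie \cite{L1,L2}, Guo and Xiao \cite{GX}, and Gaitan and Lie \cite{GL} treated classes of non-flat curves. J.~Li and Yu \cite{LY2} reached all $r>\frac12$ when $(\gamma'/\gamma'')'$ lies between two positive constants. Curves $at+bt^\alpha$ are studied in \cite{GL2,L3}. For $T_\gamma$, Christ, Durcik and Roos \cite{CDR} obtained the range $1<p,q<\infty$, $1\le r<2$ for the parabola. Hsu and Lin \cite{HL} treated asymptotically homogeneous definable curves, and the preprint \cite{O} treats the line at $p=q=3$. In all of these works the curve behaves essentially like a power at $0$ and $\infty$. To our knowledge, no bound for $B_\gamma$ or $T_\gamma$ was known for a strictly convex curve vanishing to infinite order. We prove such bounds here.

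Write
$$w:=\frac{\gamma''}{\gamma'},\qquad \Theta:=\Big(\log\frac{\gamma''}{(\gamma')^2}\Big)''.$$
Our basic assumption is the following.
\begin{itemize}
\item[(A)] $\gamma\in C^1(\R)\cap C^2(0,\infty)$ is even or odd, $\gamma(0)=\gamma'(0)=0$, and there is $c_0>0$ such that $\gamma'(t)>0$ and $tw(t)\ge c_0$ for all $t>0$.
\end{itemize}
No upper bound on $tw(t)$ is imposed.

\begin{theorem}\label{t1}
Assume {\rm(A)} and that
\begin{enumerate}
\item[\rm(i)] $w(t)-c_0/t$ is nonincreasing near $0$;
\item[\rm(ii)] near $\infty$, $w$ is monotone and $w/\sqrt{\gamma'}$ is nonincreasing.
\end{enumerate}
Then $B_\gamma$ and its maximal function are bounded for all $1<p,q<\infty$.
\end{theorem}

\begin{theorem}\label{t2}
Assume {\rm(A)}, that $\gamma$ is $C^4$ for small and for large $t>0$, and that
\begin{enumerate}
\item[\rm(i)] $t^2|\Theta(t)|\ge c_0$ near $0$;
\item[\rm(ii)] $t^2|\Theta(t)|\ge c_0$ near $\infty$, or else
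\item[\rm(ii$'$)] near $\infty$, $w\approx1$ and $|\Theta(t)|\ge e^{-c_1t}$ for some $c_1>0$.
\end{enumerate}
Let $1<p,q<\infty$. Then $T_\gamma$ is bounded if $1\le r<2$, and its maximal function is bounded if $r\ge1$.
\end{theorem}

These theorems give a complete answer for even curves that do not oscillate. Call $\gamma\in C^1(\R)\cap C^2(0,\infty)$ a \emph{Hardy curve} if $\gamma(0)=\gamma'(0)=0$, $\gamma''>0$ on $(0,\infty)$, and the germs of $\gamma(t)$ and $\gamma(1/t)$ at $+\infty$ belong to Hardy fields containing $\R(t)$. The last requirement holds if, on $(0,\infty)$, $\gamma$ or $\gamma'$ is built from $\exp$, $\log$ and algebraic operations, or is definable in an o-minimal structure. Consider the condition
\begin{equation}\tag{E}
\text{there are }a,b>0\text{ with }\gamma'(t)=ae^{bt}+O(e^{-Nt})\text{ as }t\to\infty,\text{ for every }N.
\end{equation}

\begin{theorem}\label{t3}
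Let $\gamma$ be an even Hardy curve and fix $1<p,q<\infty$.
\begin{enumerate}
\item[\rm(a)] $B_\gamma$ is bounded if and only if {\rm(D)} holds.
\item[\rm(b)] If $1\le r<2$, then $T_\gamma$ is bounded if and only if {\rm(D)} holds and {\rm(E)} fails.
\end{enumerate}
The same conclusions hold for odd Hardy curves that satisfy {\rm(D)}.
\end{theorem}

Outside this class the linear theorem of \cite{CC} has no bilinear analogue. It fails even under the hypotheses used by J.~Li and Yu \cite{LY1} for variable flat curves.

\begin{theorem}\label{t4}
There is $\gamma\in C^2(\R)$, of either parity, satisfying {\rm(A)} and hence {\rm(D)}, with $w$ decreasing and $\gamma''$ nondecreasing on $(0,\infty)$, such that $B_\gamma$ is unbounded for all exponents.
\end{theorem}

We write $X\ls Y$ if $X\le CY$ with $C$ depending only on $\gamma$ and the exponents, and $X\approx Y$ if $X\ls Y\ls X$. The letter $\epsilon$ denotes a small positive constant that may change between occurrences.

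The hypotheses of Theorem \ref{t1} follow from the condition of Carbery, Wainger and Wright \cite{CWW} that $tw(t)$ is decreasing with a positive lower bound. They also follow from the condition $w'\le-c_0/t^2$ of Chen and Zhu \cite{CZ}. The curves of \cite{LY2} satisfy the latter, so Theorem \ref{t1} extends the bounds of that paper for $1<p,q<\infty$, with one derivative less. For the maximal functions only $r\le1$ is of interest, since $r>1$ follows from H\"older's inequality. The restriction $r<2$ comes from the twisted paraproduct, as in \cite{CDR}. We do not treat odd curves for which (D) fails.

The key idea is taken from \cite{LY1}, where a linear operator is studied. There, after a $TT^*$ argument, the derivative of the phase is factored so that monotonicity of $\gamma''/\gamma'$ replaces upper bounds on derivatives of $\gamma$. This works off exceptional sets $E_k$ whose measures are summable over the scales. We arrange a bilinear $TT^*$ argument that leads to the phase $\xi t+\eta\gamma(t)+\sigma\log\gamma'(t)$, and to this phase the same idea applies (Lemmas \ref{osc} and \ref{tame}). Where $\gamma''/\gamma'$ is very large we gain from orthogonality instead (Lemma \ref{steep}). The use of a smoothing inequality for such operators goes back to Bourgain \cite{Bo} and to \cite{Li,CDR}. That exponential curves obstruct smoothing at a single scale was observed in \cite{ChZ,HL}, and our counterexamples exploit the same symmetry.

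Section 2 gives examples, deduces Theorem \ref{t3} from the first two theorems, and proves Theorem \ref{t4}. Section 3 contains the lemmas. Theorems \ref{t1} and \ref{t2} are proved together in Section 4.

\section{Curve $\gamma$}

Under (A) the function $\gamma'(t)/t^{c_0}$ is nondecreasing. Hence (D) holds, $\gamma'(t)\ls t^{c_0}$ for $t\le1$, and $\gamma(t)/t\to\infty$ as $t\to\infty$. Convexity gives
\begin{equation}\label{conv}
\gamma(2t)\ge2\gamma(t),\qquad\gamma(t)\le t\gamma'(t),\qquad t>0.
\end{equation}
If we write $w=W(\gamma')$, then wherever $\gamma$ is $C^4$ the chain rule gives
\begin{equation}\label{W}
u^2W''(u)=\frac{(\log w)''-w'}{w}=\frac{\Theta}{w},\qquad u=\gamma'(t).
\end{equation}
So in Theorem \ref{t2} the function $W$ is strictly convex or concave near each end. Consequently, in both Theorems \ref{t1} and \ref{t2}, $w$ is monotone near $0$ and near $\infty$.

By Theorem \ref{t3}, both transforms are bounded for the following curves, written for $t>0$:
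$$\gamma=t^2e^{-1/t},\quad\gamma'=t\exp(-e^{1/t}),\quad\gamma'=e^{t-1/t},\quad\gamma=\cosh t-1,\quad\gamma=e^{t^2}-1.$$
The third is the example of \cite{LY1}. The transform $T_\gamma$ is bounded for $\gamma'=e^t-1$ and unbounded for $\gamma'=e^t-e^{-t^2}$, while $B_\gamma$ is bounded for both.

In this section $\chi\in C_c^\infty(-\frac12,\frac12)$ is nonnegative and equals $1$ on $[-\frac14,\frac14]$.

\begin{proof}[Proof of Theorem \ref{t3}]
Every rational function of $t$ and the derivatives of $\gamma$ is monotone near each end, and so has a limit in $[-\infty,\infty]$ there.

\emph{Sufficiency.} If $tw(t)\to0$ at one end, then $\gamma'(Ct)/\gamma'(t)\to1$ there for every $C$. Thus (D) implies (A). After halving $c_0$, the function $w-c_0/t$ tends to $+\infty$ at $0$, so it decreases near $0$. The function $w/\sqrt{\gamma'}=(-2/\sqrt{\gamma'})'$ is positive, monotone and integrable near $\infty$, so it decreases there. Hence Theorem \ref{t1} applies.

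For (b), put $\phi=\log(\gamma''/\gamma'^2)$, so that $\phi''=\Theta$ and $e^\phi=(-1/\gamma')'$. If $t^2\Theta\to0$ at $0$, then $\phi=o(\log\frac1t)$ and $e^\phi$ is integrable near $0$. This contradicts $\gamma'(0)=0$. So (i) of Theorem \ref{t2} holds, after decreasing $c_0$.

Suppose that (ii) fails for every $c_0$. Then $t^2\Theta\to0$ at $\infty$, so $\phi'=-b+o(1/t)$ for some $b\in\R$. Since $e^\phi$ is integrable near $\infty$, we have $b>0$. Then $1/\gamma'=\int_t^\infty e^\phi\sim e^\phi/b$, and $w=\gamma'e^\phi\to b$. Either $\Theta$ vanishes near $\infty$ or $\Theta'/\Theta$ has a limit. Hence either (ii$'$) holds or $\Theta=O(e^{-Nt})$ for all $N$. In the latter case $\phi=C-bt+O(e^{-Nt})$ for all $N$, and integration gives (E).

\emph{Necessity of {\rm(D)}.} Test a truncated transform on two characters multiplied by a widely spread bump function. This shows that the integrals $\int_{\varepsilon<|t|<R}e^{i(\xi t+\eta\gamma(t))}\,dt/t$ are uniformly bounded. So the linear transform is bounded on $L^2$, and for even $\gamma$ we obtain (D) from \cite{NVWW}.

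\emph{Unboundedness of $T_\gamma$ under {\rm(D)} and {\rm(E)}.} By dilations we may take $a=b=1$. Choose $c$ so that $\Phi(t):=\gamma(t)-e^t-c$ is $O(e^{-Nt})$ at $+\infty$ for all $N$. For large $R$ let
$$X=\chi(x/R)\chi(y/\gamma(R)),\qquad f_\mu=Xe^{-i\mu e^x},\qquad g_\mu=Xe^{i\mu ye^x}.$$
On the rectangle $|x|\le R/8$, $|y|\le\gamma(R)/8$ we have
$$|T_\gamma(f_\mu,g_\mu)(x,y)|=\Big|\pv\int e^{i\mu e^x\Phi(t)}\chi\Big(\frac{x+t}R\Big)\frac{dt}t\Big|.$$
Let $\mu$ be a centred Gaussian variable of variance $2e^{2R}$. The expectation of the last expression is at least
$$\pv\int e^{-\nu^2\Phi(t)^2}\chi\Big(\frac{x+t}R\Big)\frac{dt}t,\qquad\nu=e^{R+x}\in[1,e^{2R}].$$
Fix $t_0\ge1$ with $|\Phi(t)|\ge|t|$ for $t\le-t_0$. That range contributes $O(1)$. Near $0$ we have $\Phi(t)=\Phi(0)-t+O(|t|^{1+\epsilon})$, so $|\log(\Phi(t)^2/\Phi(-t)^2)|\ls|t|^\epsilon$ whether or not $\Phi(0)=0$. Since $|e^{-s}-e^{-s'}|\le|\log(s/s')|$, the range $|t|\le t_0$ also contributes $O(1)$.

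For $t\ge t_0$ the integrand is nonnegative. For fixed $K>8$ and large $R$ we have $\nu|\Phi|\le1$ on $[R/K,R/8]$. So the expectation is at least $e^{-1}\log(K/8)-C$ on the whole rectangle. By Minkowski's inequality the norm of $T_\gamma$ is $\gs\log K-C$, and $K$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $s_j=2^{-(2j+1)^2}$ and $t_j=2^{-(2j)^2}$ for $j\ge1$. Let $\beta:(0,\infty)\to[0,\frac12]$ be smooth and vanish exactly on $\bigcup_j[s_j,t_j]$. On $(0,1]$ put
$$Y(t)=\int_0^t\beta,\qquad u(t)=\frac13\exp\Big(-\int_t^1\frac{ds}{Y(s)}\Big)\le\frac{t^2}3,\qquad\gamma(t)=\int_0^t\frac u{1+u}.$$
Then $w=(1-\gamma')/Y$ and $(1/w)'=\beta(1+u)+u\in(0,1]$. Extend $\gamma$ to $(1,\infty)$ by continuing $1/w$ along its tangent line at $1$. Now $w$ is decreasing, $tw\ge1$, and $\gamma'''=\gamma'w^2(1-(1/w)')\ge0$. Also $\gamma''(0+)\le\gamma'(t)/t\to0$. So the even and the odd extension are both $C^2$ and have the stated properties.

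Fix $j$. Let $A=1/Y(s_j)$ and $\Omega(t)=\gamma'(t)e^{A(\gamma(t)-t)}$. On $(0,1]$ we have $(\log\Omega)'=(1-\gamma')(1/Y-A)$. Hence $\Omega$ attains its maximum $K$ over $[0,1]$ exactly on $[s_j,t_j]$. On $[-1,0)$ it is negative or strictly monotone, according to the parity. Put
$$\Phi(t)=e^{A\gamma(t)}-Ke^{At},\qquad\text{so that}\qquad\Phi'=Ae^{At}(\Omega-K).$$
Then $\Phi$ is constant on $[s_j,t_j]$, $\Phi'(0)\ne0$, and $\Phi'$ has at most one zero in $[-1,1]\setminus[s_j,t_j]$.

Take $f_\mu(x)=\chi(x)\exp(-i\mu Ke^{Ax})$ and $g_\mu(x)=\chi(x)\exp(i\mu e^{Ax})$. For $|x|\le\frac18$,
$$B_\gamma(f_\mu,g_\mu)(x)=\pv\int_{-1}^1\exp\big(i\mu e^{Ax}\Phi(t)\big)\chi(x+t)\chi(x+\gamma(t))\,\frac{dt}t.$$
Let $\mu\to\infty$. The integral over $[s_j,t_j]$ has modulus $\log(t_j/s_j)$. On a small interval about $0$, the substitution $s=\Phi(0)-\Phi(t)$ gives $dt/t=(1/s+O(1))\,ds$, so the modulus of that part tends to $\pi$. The rest tends to $0$ by the Riemann--Lebesgue lemma. The norms of $f_\mu$ and $g_\mu$ do not depend on $j$ or $\mu$, and $t_j/s_j\to\infty$. Fatou's lemma finishes the proof.
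\end{proof}

\section{Some Lemmas}

From now on either $d=1$, $e_1=e_2=1$ and $\gamma$ is as in Theorem \ref{t1}, or $d=2$, $e_1,e_2$ is the standard basis and $\gamma$ is as in Theorem \ref{t2}. In both cases the integrand is $f(z+te_1)g(z+\gamma(t)e_2)$ with $z\in\R^d$. We call $(p,q)$ \emph{admissible} if $1<p,q<\infty$ and, when $d=2$, also $r\ge1$.

One-dimensional operators act on $f$ in the direction $e_1$, with frequency variable $\xi$, and on $g$ in the direction $e_2$, with frequency variable $\eta$. Let $S_j$ have symbol $\varphi(2^{-j}\cdot)$, where $\varphi$ is smooth, even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\Delta_j=S_j-S_{j-1}$. Let $\E_j$ average over dyadic intervals of length $2^{-j}$, put $D_j=\E_j-\E_{j-1}$, and let $M$ be the Hardy--Littlewood maximal operator. The image of $dt$ on $(0,R)$ under $\gamma$ has a decreasing density, so
\begin{equation}\label{HL}
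\frac1R\int_{-R}^R|g(z\pm\gamma(t)e_2)|\,dt\ls Mg(z).
\end{equation}
We use freely the Fefferman--Stein inequality, and the Littlewood--Paley inequalities for differences of $S_j$ or $\E_j$ along any monotone sequence of integers. We also use bilinear complex interpolation, which remains valid for $r<1$. Put
$$A_k(f,g)(z):=2^{-k}\int_{2^{k-1}\le|t|\le2^{k+1}}|f(z+te_1)g(z+\gamma(t)e_2)|\,dt.$$

\begin{lemma}\label{vec}
For admissible $(p,q)$,
$$\Big\|\sum_kA_k(f_k,g_k)\Big\|_r\ls\|(f_k)\|_{L^p(\ell^2)}\|(g_k)\|_{L^q(\ell^2)}.$$
\end{lemma}

\begin{proof}
We may assume that the sum is finite. If $p,q\ge2$, apply the Cauchy--Schwarz inequality in $(k,t)$. The two resulting sums of averages of $|f_k|^2$ and $|g_k|^2$ are bounded in $L^{p/2}$ and $L^{q/2}$, by duality and \eqref{HL}. By interpolation it remains to consider $r\le1$.

{\bf Case 1:} $d=2$, $r=1$. We have $\int A_k(f_k,g_k)=\int|f_k|\,\mathcal A_k|g_k|$, where
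$$\mathcal A_kg(x,y)=2^{-k}\int_{2^{k-1}\le|t|\le2^{k+1}}g(x-t,y+\gamma(t))\,dt.$$
The map $(g_k)\mapsto(\mathcal A_kg_k)$ is bounded on $L^q(\ell^q)$, and on $L^q(\ell^\infty)$ by the maximal theorem of \cite{CC}. So it is bounded on $L^q(\ell^2)$ for $1<q\le2$, and for $2\le q<\infty$ by duality. H\"older's inequality gives the claim.

{\bf Case 2:} $d=1$, $r\le1$. Choose $k_0$ so that $\gamma'\le\frac12$ on $(0,2^{1-k_0}]$ and $\gamma(t)\ge2t$ for $t\ge2^{k_0-1}$. Let $|k|\ge k_0$. The image of $2^{-k}dt$ on $\{2^{k-1}\le|t|\le2^{k+1}\}$ under $\gamma(t)-t$ has a density. We claim that this density has an even majorant $\omega_k$, nonincreasing on $(0,\infty)$, with $\omega_k\ls2^{-k}$ and $\int\omega_k\ls1$.

For $k<0$ this is clear. For $k>0$, the functions $\psi(t)=\gamma(t)\pm t$ are convex on $[0,\infty)$, and $\psi>0$, $\psi'\ge1$ on $[2^{k-1},2^{k+1}]$. So the density $2^{-k}/\psi'(\psi^{-1}(s))$ decreases on its support. Extending it down to $s=0$ as a constant adds mass $2^{-k}\psi(2^{k-1})/\psi'(2^{k-1})\le1$. This proves the claim.

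Substituting $u=x'+t$ in the average over $x'$, we get
$$\E_{-k}A_k(f,g)(x)\le2^{-k}\int_{|u-x|\le3\cdot2^k}|f(u)|\,(\omega_k*|g|)(u)\,du\ls Mf(x)Mg(x).$$
Next we use Burkholder's concave function inequality \cite{Bu}: for $u_k\ge0$ and $0<r\le1$,
\begin{equation}\label{bur}
\Big\|\sum_ku_k\Big\|_r\ls\Big\|\sum_k\E_{-k}u_k\Big\|_r.
\end{equation}
We recall a proof. Let $U$ and $V$ be the two sums, and let $V_k=\sum_{j\ge k}\E_{-j}u_j$. Then
$$\int UV^{r-1}\le\sum_k\int u_kV_k^{r-1}=\sum_k\int(V_k-V_{k+1})V_k^{r-1}\le\frac1r\int V^r,$$
and $\int U^r\le(\int UV^{r-1})^r(\int V^r)^{1-r}$. By \eqref{bur}, the terms with $|k|\ge k_0$ contribute at most $C\|\sum_kMf_kMg_k\|_r$, which is acceptable.

For the finitely many remaining $k$ we argue as in \cite{LX,LY2}. The function $1-\gamma'$ has at most two zeros, and they are simple. So up to a null set $\{2^{-k_0}\le|t|\le2^{k_0}\}$ splits into intervals $I$, boundedly many for each $\delta=1,\frac12,\frac14,\dots$, with $|I|\ls\delta$ and $|1-\gamma'|\gs\delta$ on $I$. Let $A_I=\int_I|f(x+t)g(x+\gamma(t))|\,dt$. If $J$ is an interval of length $\delta$, a change of variables gives
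$$\Big(\int_JA_I^{1/2}\Big)^2\le\delta\int_JA_I\ls\|f\|_{L^1(J+I)}\|g\|_{L^1(J+\gamma(I))}.$$
Summing over a partition of $\R$ into such $J$ gives $\|A_I\|_{1/2}\ls\|f\|_1\|g\|_1$. Also $\|A_I\|_1\ls\delta\|f\|_s\|g\|_{s'}$ for $1<s<\infty$. Interpolation gives the norm $O(\delta^\epsilon)$ at $(p,q)$, and we sum over $I$.
\end{proof}

The next lemma adapts the paraproduct of Kova\v c \cite{K} to arbitrary scales. The passage to martingales follows \cite{K}; see also \cite{KS}.

\begin{lemma}\label{para}
Let $(p,q)$ be admissible, with $r<2$ if $d=2$. Uniformly over strictly decreasing integer sequences $(a_k)$, $(b_k)$ and over $k_1\le k_2$,
$$\Big\|\sum_{k=k_1}^{k_2}(S_{a_k}-S_{a_{k+1}})f\cdot S_{b_k}g\Big\|_r\ls\|f\|_p\|g\|_q.$$
The same holds with the roles of $f$ and $g$ exchanged.
\end{lemma}

\begin{proof}
The square function $(\sum_j|S_jf-\E_jf|^2)^{1/2}$ is bounded on $L^p$ for $1<p<\infty$ \cite{JSW}. By the Cauchy--Schwarz inequality we may therefore replace $S_{b_k}g$ by $\E_{b_k}g$. We may then replace $S$ by $\E$ in the first factor. Indeed, after summation by parts the error is
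$$\sum_k(S_{a_k}-\E_{a_k})f\cdot(\E_{b_k}-\E_{b_{k-1}})g+O(Mf\,Mg).$$
We are left with $\Pi=\sum_jD_jf\,\E_{\beta(j)}g$, where $j$ runs over a finite interval and $\beta$ is nondecreasing.

If $d=1$, write
$$\Pi=\sum_jD_jf\,\E_{\min(\beta(j),j-1)}g+\sum_{j\le\beta(j)}D_jf\,D_jg+\sum_iD_ig\sum_{j:\,j<i\le\beta(j)}D_jf.$$
The middle sum is bounded by a product of square functions. The innermost sum in the last term runs over an interval, so it is $O(Mf)$. Thus the first and last terms are dyadic martingale transforms with predictable multipliers $O(Mg)$ and $O(Mf)$. They are bounded by the Burkholder--Gundy inequality $\|\sum D_jh\|_r\ls\|(\sum|D_jh|^2)^{1/2}\|_r$, which holds for dyadic martingales and all $0<r<\infty$ \cite{Bu}.

If $d=2$ and $\beta(j)=j-1$, the bound is Kova\v c's theorem \cite[Theorem 1]{K}, valid for $1<p,q<\infty$ and $r<2$. We reduce to this case. After dyadic dilations in each variable, $1\le j\le J$ and $\beta\ge0$. Then $\Pi$ acts on each unit square separately, so we may work on $[0,1)^2$. We may also assume that $f=(\E_J-\E_0)f$.

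Put $\beta(j)=\beta(J)+j-J$ for $j>J$, and $\pi(j)=j+\beta(j)$. Let $\pi'$ enumerate in increasing order the positive integers not in the range of $\pi$. Exactly $\beta(j)$ of them are less than $\pi(j)$. In terms of binary digits define
$$\tilde f(x,y)=f(0.x_{\pi(1)}x_{\pi(2)}\dots,\ 0.y_{\pi'(1)}y_{\pi'(2)}\dots).$$
This operation preserves products and all $L^s$ norms. We have $D_m\tilde f=0$ if $m$ is not in the range of $\pi$, while $D_{\pi(j)}\tilde f=(D_jf)^\sim$ and $\E_{\pi(j)-1}\tilde g=(\E_{\beta(j)}g)^\sim$. So $\tilde\Pi=\sum_mD_m\tilde f\,\E_{m-1}\tilde g$, as required. The last assertion follows by symmetry.
\end{proof}

The remaining lemmas concern one scale $2^k$, with $|k|$ sufficiently large. In them $e_1$ and $e_2$ may be replaced by $\pm e_1$ and $\pm e_2$. On $[\frac12,2]$ put
$$\Gamma(t)=2^{-k}\gamma(2^kt),\qquad L=\log\Gamma',\qquad w_k(t)=L'(t)=2^kw(2^kt).$$
The function $w_k$ is monotone and at least $c_0/2$. Let
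$$I_m=\{t\in[\tfrac12,2]:2^m\le\Gamma'(t)<2^{m+1}\}.$$
If $d=1$ and $k<0$, define the exceptional set
$$E_k:=\bigcup_m\{t\in I_m:\ 2^mw_k(t)^2>c_0/100\}.$$
Otherwise let $E_k=\emptyset$. By the \emph{exponential case} we mean that $d=2$, $k>0$ and (ii$'$) is assumed. Put $\theta_k=\exp(-c_12^{k+1})$ in that case and $\theta_k=1$ otherwise.

\begin{lemma}\label{osc}
Let $N\ge1$.
\begin{enumerate}
\item[\rm(a)] $|E_k|\ls2^{-c_0|k|/2}$ and $|E_k\cap\{w_k>N\}|\ls N^{-1/2}$.
\item[\rm(b)] If $I\subset I_m\setminus E_k$ is an interval on which $w_k\le N$, then for all $\zeta\in\R^d$ and $\sigma\ne0$,
$$\Big|\int_Ie^{i\zeta\cdot(\Gamma(t)e_2-te_1)+i\sigma L(t)}\,dt\Big|\ls N\theta_k^{-1}|\sigma|^{-1/3}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $d=1$ and $k<0$. Since $\int_{I_m}w_k\le\log2$, we have $|E_k\cap I_m|\ls2^{m/2}$ and $|I_m\cap\{w_k>N\}|\le1/N$. Only $m$ with $2^m\le\gamma'(2^{k+1})\ls2^{c_0k}$ occur, and $\sum_{m\le0}\min(2^{m/2},1/N)\ls N^{-1/2}$.

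(b) Let $\Psi$ be the phase. We may assume $|\sigma|\ge1$.

{\bf Case 1:} $d=1$. Put $\vartheta=1\pm\Gamma'$ if $k<0$ and $\vartheta=2^{-m}(\Gamma'\pm1)$ if $k>0$. We have $\Gamma'\le\frac12$ in the first case and $\Gamma'\ge2$ in the second. So $\vartheta$ is monotone and $\vartheta\approx1$. For the right choice of sign and some constant $\zeta'$,
$$\Psi'=\vartheta\cdot(\zeta'+\sigma\Upsilon),\qquad\Upsilon:=w_k/\vartheta.$$
We claim that $\Upsilon(s)-\Upsilon(t)\gs t-s$ for $s<t$ in $I$. If $k<0$, hypothesis (i) and the definition of $E_k$ give
$$\Upsilon(s)-\Upsilon(t)\ge\frac23\big(w_k(s)-w_k(t)\big)-4w_k(t)\big(\Gamma'(t)-\Gamma'(s)\big)\ge\Big(\frac{c_0}6-\frac{8c_0}{100}\Big)(t-s).$$
If $k>0$, then $\Upsilon\gs1$, and $\Upsilon$ is the product of $w_k/\sqrt{\Gamma'}$ and $\sqrt{\Gamma'}/\vartheta$. The first factor is nonincreasing by (ii). The second has logarithmic derivative $w_k(\frac12-\frac{\Gamma'}{\Gamma'\pm1})\le-c_0/12$. The claim follows.

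Thus $|\zeta'+\sigma\Upsilon|\gs|\sigma|^{1/2}$ outside an interval of length $|\sigma|^{-1/2}$. On each remaining interval $1/\Psi'$ is a product of two monotone functions, and its supremum and variation are $O(|\sigma|^{-1/2})$. Stieltjes integration by parts gives the bound $O(|\sigma|^{-1/2})$.

{\bf Case 2:} $d=2$. Use the variable $u=2^{-m}\Gamma'(t)\in[1,2]$, for which $du/dt\gs1$. Then $\Psi'$ is an affine function of $u$ plus $\sigma w_k$. By \eqref{W},
$$\Big|\frac{d^2\Psi'}{du^2}\Big|=\frac{|\sigma|\,2^{2k}|\Theta(2^kt)|}{u^2w_k}\gs\Lambda:=\frac{|\sigma|\theta_k}N.$$
So the set where $|\Psi'|\le\Lambda^{1/3}$ has measure $O(\Lambda^{-1/3})$. Its complement consists of $O(1)$ intervals on which $\Psi'$ is monotone. These contribute $O(\Lambda^{-1/3})$ by van der Corput's lemma.
\end{proof}

Fix a function $\varrho$ with $\|\varrho\|_{C^1}\ls1$. For $I\subset[\frac12,2]$ put
$$U_I(f,g)(z):=\int_If(z+te_1)g(z+\Gamma(t)e_2)\varrho(t)\,dt.$$
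Trivially $\|U_I(f,g)\|_1\ls|I|\,\|f\|_2\|g\|_2$. In the next two lemmas $\lambda\ge1$ and $\hat f$ is supported where $|\xi|\approx\lambda$.

\begin{lemma}\label{steep}
If $w_k\ge N:=\lambda^{1/1000}$ on an interval $I$, then $\|U_I(f,g)\|_1\ls N^{-1/4}\|f\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large and $\|f\|_2=\|g\|_2=1$. Cut $I$ into intervals $J_\nu=[t_\nu,t_{\nu+1}]$ of length $N^{-1/2}$ and a shorter remainder, which we estimate trivially. Then
\begin{equation}\label{gap}
\Gamma'(t_{\nu+1})/\Gamma'(t_\nu)\ge\exp(N^{1/2})\ge\lambda^2.
\end{equation}
Write $g=g_\nu^-+g_\nu+g_\nu^+$, where $g^-_\nu$ and $g^+_\nu$ are the sharp Fourier projections to $|\eta|\le1/\Gamma'(t_{\nu+1})$ and to $|\eta|\ge\lambda^2/\Gamma'(t_\nu)$.

In $U_{J_\nu}(f,g_\nu^-)$ integrate by parts. The primitive of $f$ has $L^2$ norm $O(1/\lambda)$, and $\partial_tg_\nu^-(z+\Gamma(t)e_2)$ has $L^2$ norm at most $1$. So this term has $L^1$ norm $O(1/\lambda)$.

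In $U_{J_\nu}(f,g_\nu^+)$ write the second factor as $\Gamma'(t)^{-1}\partial_tG(z+\Gamma(t)e_2)$, where $\|G\|_2\le\lambda^{-2}\Gamma'(t_\nu)$. The function $1/\Gamma'$ is decreasing, and the derivative of $f$ has $L^2$ norm $O(\lambda)$. Integration by parts again gives $O(1/\lambda)$.

By \eqref{gap} the spectra of the $g_\nu$ overlap at most twice. There are $O(N^{1/2})$ indices $\nu$, so
$$\|U_I(f,g)\|_1\ls N^{-1/2}+N^{1/2}\lambda^{-1}+N^{-1/2}\sum_\nu\|g_\nu\|_2\ls N^{-1/4}.$$
\end{proof}

\begin{lemma}\label{tame}
If $I$ and $N$ are as in Lemma \ref{osc}{\rm(b)}, then
$$\|U_I(f,g)\|_1\ls N\theta_k^{-1}\lambda^{-1/240}\|f\|_2\|g\|_2.$$
\end{lemma}

\begin{proof}
Put $K=N/\theta_k$. We may assume that $\lambda$ is large and $K\le\lambda^{1/240}$. In Steps 1--3 we prove
\begin{equation}\label{442}
\|U_I(f,g)\|_2\ls K\lambda^{-1/96}\|f\|_4\|g\|_4.
\end{equation}
Normalize $\|f\|_4=\|g\|_4=1$ and let $\delta=\lambda^{-3/4}$.

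\emph{Step 1: a shift along the tangent.} Let $0\le s\le3\delta$. For $t$ with $t,t+s\in I$ define $\tau(t)$ by $\Gamma(\tau)=\Gamma(t)+s\Gamma'(t)$. Convexity and $w_k\le K$ give $t+se^{-Ks}\le\tau\le t+s$. Hence
$$\tau=t+s+O(K\delta^2),\qquad\tau'=(1+sw_k(t))\frac{\Gamma'(t)}{\Gamma'(\tau)}=1+O(K\delta).$$
The domain and the range of $\tau$ each cover $I$ up to measure $O(\delta)$. Change variables by $\tau$ in $U_I$ and apply Bernstein's inequality to $f$. Up to an error of $L^2$ norm $O(K\delta+K\lambda\delta^2)=O(K\lambda^{-1/2})$, we find that $U_I(f,g)$ equals
$$\int_If(z+(t+s)e_1)\,g\big(z+(\Gamma(t)+se^{L(t)})e_2\big)\varrho(t)\,dt.$$

\emph{Step 2: the $TT^*$ argument.} Let $\mathbf E_h$ denote averaging against $\delta^{-1}\psi(h/\delta)\,dh$, where $\psi$ is a smooth probability density supported in $[0,1]$. For $v\in[0,1]$ take $s=e^vh$ and average in $h$. Then apply the Cauchy--Schwarz inequality in $t$, expand the square and integrate in $v$. This gives
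\begin{equation}\label{tt}
\|U_I(f,g)\|_2^2\ls\frac{K^2}\lambda+\mathbf E_{h,h'}\int_I\iint F(z+te_1,v)\,G(z+\Gamma(t)e_2,v+L(t))\,dz\,dv\,dt,
\end{equation}
where $F$ and $G$ depend on $h,h'$ and are given by
\begin{align*}
F(z,v)&=\mathbf 1_{[0,1]}(v)\,f(z+e^vhe_1)\overline{f(z+e^vh'e_1)},\\
G(z,v)&=\mathbf 1_{L(I)+[0,1]}(v)\,g(z+e^vhe_2)\overline{g(z+e^vh'e_2)}.
\end{align*}
Since $|L(I)|\le\log2$, both have norm $O(1)$ in $L^2(\R^{d+1})$. The form in \eqref{tt} is translation invariant on $\R^{d+1}$, and its multiplier is the integral in Lemma \ref{osc}(b). Split the frequencies at $|\sigma|=R$. By Plancherel's theorem the last term in \eqref{tt} is at most a constant times
\begin{equation}\label{pl}
KR^{-1/3}+\Big(\int_{-R}^R\mathbf E_{h,h'}\int\Big|\int F(z,v)e^{-i\sigma v}dv\Big|^2dz\,d\sigma\Big)^{1/2}\ls KR^{-1/3}+(RZ)^{1/2}.
\end{equation}
Here we expanded the square, put $a=e^v$ and $b=e^{v'}$, and set
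$$Z:=\int_1^e\!\!\int_1^e\|C_{a,b}f\|_2^2\,da\,db,\qquad C_{a,b}f(z):=\mathbf E_hf(z+ahe_1)\overline{f(z+bhe_1)}.$$

\emph{Step 3: the estimate $Z\ls\lambda^{-1/8}$.} Let $\beta=\lambda^{-1/8}$. The region $|a-b|<\beta$ contributes $O(\beta)$. For the rest, freeze the second variable if $d=2$, and partition the line into intervals $J$ of length $\delta$. Let $\chi_J$ be a bump function adapted to $J^*=20J$ and equal to $1$ on $10J$, and put $f_J=f\chi_J$. On $J$ we have $C_{a,b}f=C_{a,b}f_J$. The Fourier transform of $C_{a,b}f_J$ at $\omega$ is bounded by a constant times
$$\int|\hat f_J(\xi)|\,|\hat f_J(\xi-\omega)|\,\big|\hat\psi\big(\delta(a\xi-b(\xi-\omega))\big)\big|\,d\xi.$$
By the Cauchy--Schwarz inequality in $\xi$ and Plancherel's theorem,
$$\|C_{a,b}f_J\|_2^2\ls\frac1{\delta|a-b|}\iint|\hat f_J(\xi)|^2|\hat f_J(\xi')|^2|\hat\psi(\delta(a\xi-b\xi'))|\,d\xi\,d\xi'.$$
The integral of the last factor over $a\in[1,e]$ is $O((1+\delta|\xi|)^{-1})$.

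Write $f=\lambda^{-1}\partial_1f_0$, where $\|f_0\|_4\ls1$. Since $\lambda f_J=(f_0\chi_J)'-f_0\chi_J'$, we have
$$\|(1+\delta|\xi|)^{-1}\hat f_J\|_2\ls(\lambda\delta)^{-1}\|f_0\|_{L^2(J^*)}.$$
Therefore
$$\iint_{|a-b|\ge\beta}\|C_{a,b}f_J\|_2^2\,da\,db\ls\frac{\|f\|^3_{L^2(J^*)}\|f_0\|_{L^2(J^*)}}{\beta\lambda\delta^2}\ls\frac{\|f\|^3_{L^4(J^*)}\|f_0\|_{L^4(J^*)}}{\beta\lambda\delta}.$$
Sum over $J$ and integrate in the frozen variable, using H\"older's inequality. We get $Z\ls\beta+(\beta\lambda\delta)^{-1}\ls\lambda^{-1/8}$. Taking $R=\lambda^{1/16}$ in \eqref{pl} proves \eqref{442}.

\emph{Step 4: lowering the exponents.} Let $\tilde\Delta$ be a smooth frequency cutoff to $|\xi|\approx\lambda$ that reproduces $f$. We interpolate the operator $U_I(\tilde\Delta\,\cdot,\cdot)$, which satisfies \eqref{442} for all inputs. If $d=1$, it maps $L^{4/3}\times L^{4/3}$ to $L^{2/3}$ by Lemma \ref{vec} and scaling. Its norm from $L^2\times L^2$ to $L^1$ is therefore $O((K\lambda^{-1/96})^{1/2})$, which suffices.

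If $d=2$, we use an $L^{3/2}$ estimate, as in \cite{CDR}. After dilating in $y$ and translating $g$, we may assume that $|\Gamma|\ls1$ and $\Gamma''\gs1$ on $I$. Convolution with the measure $dt$ on this arc maps $L^{3/2}$ to $L^3$ \cite{Lit}. The bound is uniform, because the proof by analytic interpolation uses only van der Corput's estimate $O(|\eta|^{-1/2})$ for the Fourier transform of the measure. Hence $U_I$ maps $L^{3/2}\times L^{3/2}$ to $L^1$.

For a unit lattice square $Q$ and $\nu\in\Z^2$, consider $U_I(\tilde\Delta(f\mathbf 1_Q),g\mathbf 1_{Q+\nu})$. By the decay of the kernel of $\tilde\Delta$, its norm from $L^{3/2}\times L^{3/2}$ to $L^1$ is $O((1+|\nu|)^{-10})$. It is supported in a set of measure $O(1)$, so its norm from $L^4\times L^4$ to $L^1$ is $O(K\lambda^{-1/96})$. By interpolation its $L^1$ norm is at most
$$C(K\lambda^{-1/96})^{2/5}(1+|\nu|)^{-6}\|f\|_{L^2(Q)}\|g\|_{L^2(Q+\nu)}.$$
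Summing over $Q$ and $\nu$ completes the proof.
\end{proof}

\section{Proof of the main results}

Let $\rho\ge0$ be smooth, even and supported in $\{\frac12\le|t|\le2\}$, with $\sum_k\rho(2^{-k}t)=1$ for $t\ne0$. Put $\kappa_k(t)=\rho(2^{-k}t)/t$ for the transforms and $\kappa_k(t)=\rho(2^{-k}t)/|t|$ for the maximal functions. For Schwartz functions $f,g$ define
$$H_k(f,g)(z):=\int f(z+te_1)g(z+\gamma(t)e_2)\kappa_k(t)\,dt,\qquad f^k:=f-S_{2|k|-k}f.$$
For the maximal function it is enough to bound $\sup_k|H_k|$. For the transform it is then enough to bound finite sums of $H_k$ uniformly, since sharp truncations differ from such sums by at most a multiple of the maximal function. Both bounds rest on the following proposition, which is proved at the end of the section.

\begin{proposition}\label{prop}
{\rm(a)} For $k\in\Z$ and $1\le n\le2|k|$,
$$\|H_k(\Delta_{n-k}f,g)\|_1\ls2^{-\epsilon n}\|\Delta_{n-k}f\|_2\|g\|_2.$$
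{\rm(b)} For admissible $(p,q)$, $\ \big\|\sum_k|H_k(f^k,g)|\big\|_r\ls\|f\|_p\|g\|_q$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Define $b_k\in\Z$ by $2^{-b_k}\le\gamma(2^k)<2^{1-b_k}$. This sequence is strictly decreasing by \eqref{conv}. Put $P_k=S_{b_k}$ and $Q_k=P_k-P_{k+1}$. The symbol of $Q_k$ is supported in
\begin{equation}\label{spec}
1/\gamma(2^{k+1})\le|\eta|\le4/\gamma(2^k).
\end{equation}
For $n,l\in\Z$ let
\begin{align*}
f_{k,n}(z,t)&=\Delta_{n-k}f(z+te_1)-\mathbf 1_{n\le0}\,\Delta_{n-k}f(z),\\
g_{k,l}(z,t)&=Q_{k+l}g(z+\gamma(t)e_2)-\mathbf 1_{l\ge0}\,Q_{k+l}g(z).
\end{align*}
Their sums over $n$ and $l$ are $f(z+te_1)-S_{-k}f(z)$ and $g(z+\gamma(t)e_2)-P_kg(z)$. Put
$$H_{k,n,l}=\int f_{k,n}g_{k,l}\kappa_k\,dt,\quad K_kf=\int f(\cdot+te_1)\kappa_k\,dt,\quad K_k^\gamma g=\int g(\cdot+\gamma(t)e_2)\kappa_k\,dt.$$
Then
\begin{equation}\label{dec}
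\begin{split}
H_k(f,g)={}&K_kf\,P_kg+S_{-k}f\,K^\gamma_kg-\Big(\int\kappa_k\Big)S_{-k}f\,P_kg\\
&+\sum_{n\le2|k|}\sum_lH_{k,n,l}+\big[H_k(f^k,g)-K_kf^k\,P_kg\big].
\end{split}
\end{equation}

\emph{The bracket.} Since $\kappa_k$ is smooth, $\|K_kf^k\|_p\ls2^{-2|k|}\|f\|_p$. Together with Proposition \ref{prop}(b), this bounds the sum over $k$ of the absolute values of the brackets.

\emph{The double sum.} Let $X=\|\Delta_{n-k}f\|_2\|Q_{k+l}g\|_2$. Plancherel's theorem, \eqref{conv} and \eqref{spec} give
$$\|H_{k,n,l}\|_1\ls\min(1,2^n,2^{-l})X.$$
If $l\le-2$, then $g_{k,l}=\gamma'(t)^{-1}\partial_tG(z+\gamma(t)e_2)$ with $\|G\|_2\ls2^l\gamma(2^{k-1})\|Q_{k+l}g\|_2$. On each half of the support of $\kappa_k$, the function $1/\gamma'$ is monotone and $O(2^k/\gamma(2^{k-1}))$. Integration by parts gives
$$\|H_{k,n,l}\|_1\ls2^{n+l}X.$$
If $1\le n\le2|k|$, Proposition \ref{prop}(a) and the bound $\|K_k\Delta_{n-k}f\|_2\ls2^{-n}\|\Delta_{n-k}f\|_2$ give
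$$\|H_{k,n,l}\|_1\ls2^{-\epsilon n}X.$$
Combining the three estimates, $\|H_{k,n,l}\|_1\ls2^{-\epsilon(|n|+|l|)}X$ whenever $n\le2|k|$. By the Cauchy--Schwarz inequality in $k$, for $p=q=2$ we obtain
\begin{equation}\label{nl}
\Big\|\sum_{k:\,2|k|\ge n}|H_{k,n,l}|\Big\|_r\ls2^{-\epsilon(|n|+|l|)}\|f\|_p\|g\|_q.
\end{equation}
On the other hand, by \eqref{HL},
$$|H_{k,n,l}|\ls A_k(\Delta_{n-k}f,Q_{k+l}g)+M\Delta_{n-k}f\cdot MQ_{k+l}g.$$
So Lemma \ref{vec} gives \eqref{nl} without decay for all admissible $(p,q)$. Every admissible point $(\frac1p,\frac1q)\ne(\frac12,\frac12)$ lies in the interior of a segment joining $(\frac12,\frac12)$ to another admissible point. Linearize the absolute values by unimodular factors and interpolate. This proves \eqref{nl} for all admissible exponents, and we sum over $n$ and $l$.

\emph{The first line of \eqref{dec}.} It is $O(Mf\,Mg)$, so the bounds for the maximal functions are proved.

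For the transforms we have $\int\kappa_k=0$, and $k$ runs over a finite set. Assume now that $r<2$ if $d=2$. Cancellation for $l>0$, and integration by parts as above for $l\le-2$, give $\|K^\gamma_kQ_{k+l}g\|_2\ls2^{-|l|}\|Q_{k+l}g\|_2$. Also $|K_k^\gamma g|\ls Mg$. As in \cite{DR}, interpolation yields
\begin{equation}\label{sq}
\Big\|\Big(\sum_k|K^\gamma_kQ_{k+l}g|^2\Big)^{1/2}\Big\|_q\ls2^{-\epsilon|l|}\|g\|_q.
\end{equation}
By the dual Littlewood--Paley inequality and summation in $l$, the function $\tilde g=\sum_kK_k^\gamma g$ satisfies $\|\tilde g\|_q\ls\|g\|_q$. Now
$$\sum_kS_{-k}f\,K_k^\gamma g=\sum_{j\in\Z}S_{-j}f\,Q_j\tilde g+\sum_l\sum_k(S_{-k}-S_{-k-l})f\cdot K^\gamma_kQ_{k+l}g.$$
The first sum on the right is bounded by Lemma \ref{para} and Fatou's lemma. By the Cauchy--Schwarz inequality and \eqref{sq}, the $l$th term of the second has norm $O(|l|2^{-\epsilon|l|})\|f\|_p\|g\|_q$. The sum $\sum_kK_kf\,P_kg$ is treated in the same way, with $f$ and $g$ exchanged and with $K_k,\Delta_{-j},P_j$ in place of $K_k^\gamma,Q_j,S_{-j}$.
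\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For $k$ in a bounded set, (a) is trivial and the terms in (b) are bounded by Lemma \ref{vec}. So let $|k|$ be large. After dilation by $2^k$, each of the halves $t>0$ and $t<0$ of $H_k$ becomes an operator $U_{[1/2,2]}$. The function $\Delta_{n-k}f$ becomes a function with $|\xi|\approx\lambda:=2^n$. Norms of operators below are taken from $L^2\times L^2$ to $L^1$ unless stated otherwise.

{\bf Case 1:} the scales that are not in the exponential case. Let $N=\lambda^{1/1000}$. Since $w_k$ is monotone, $I^+=\{w_k>N\}$ and $I^-=\{w_k\le N\}$ are intervals. So are the sets $(I^-\cap I_m)\setminus E_k$, and only $O(N)$ of these are nonempty. We have
$$U_{[1/2,2]\setminus E_k}=U_{I^+}-U_{I^+\cap E_k}+\sum_mU_{(I^-\cap I_m)\setminus E_k}.$$
By Lemmas \ref{steep}, \ref{osc}(a) and \ref{tame}, for every $n\ge1$ the norm of this operator at frequency $2^n$ is at most a constant times
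$$N^{-1/4}+N^{-1/2}+N^2\lambda^{-1/240}\ls2^{-n/4000}.$$
The operator $U_{E_k}$ has norm $O(2^{-c_0|k|/2})$ with no restriction on frequencies. This proves (a). Summing over $n>2|k|$, and applying $U_{E_k}$ only once, to the whole sum, we also get
$$\|H_k(f^k,g)\|_1\ls2^{-\epsilon|k|}\|f\|_2\|g\|_2.$$
Interpolation with Lemma \ref{vec} gives geometric decay in $|k|$ for all admissible exponents. This proves (b) for these scales.

{\bf Case 2:} the exponential case. Here $w_k\approx2^k$. If $n\le2k$, then $w_k\ge\lambda^{1/1000}$, and (a) follows from Lemma \ref{steep}.

For (b), note that $f^k=\sum_{j>k}\Delta_jf$. There are $O(2^k)$ nonempty intervals $I_m$. By Lemma \ref{tame}, the norm of $H_k(\Delta_j\,\cdot,\cdot)$ is therefore $O(2^{2k}\theta_k^{-1}2^{-j/240})$. If $C_0$ is large enough, the sum of these norms over $j>C_02^k$ is $O(2^{-k})$. This part is then handled by interpolation, as in Case 1.

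It remains to treat $k<j\le C_02^k$. Let $H^m_k$ be the part of $H_k$ on which $2^m\le|\gamma'(t)|<2^{m+1}$. It vanishes unless $m\approx2^k$. It is an integral over two intervals of length $O(1)$, on which $|\gamma''|\ls2^m$. Put $g_i=(S_{i+4}-S_{i-5})g$, so that
$$g-g_{j-m}=S_{j-m-5}g+\sum_{i\ge j-m+5}\Delta_ig.$$
Let $\xi$ be in the spectrum of $\Delta_jf$. Then $|\xi+\eta\gamma'(t)|\approx2^j$ for $\eta$ in the spectrum of the first term, and $|\xi+\eta\gamma'(t)|\approx2^{i+m}$ for $\eta$ in that of $\Delta_ig$. Integrate by parts once in the multiplier of $H_k^m$. This produces the symbols
$$\frac1{\xi+\eta\gamma'(t)},\qquad\frac{\eta\gamma''(t)}{(\xi+\eta\gamma'(t))^2},$$
with coefficients $O(2^{-k})$. After multiplication by the frequency cutoffs they are, by scaling, Fourier transforms of functions with $L^1(\R^2)$ norm $O(2^{-j})$ for the first term and $O(2^{-i-m})$ for $\Delta_ig$. Since $r\ge1$, the inequalities of Minkowski and H\"older give
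$$\|H_k^m(\Delta_jf,g-g_{j-m})\|_r\ls2^{-k-j}\|f\|_p\|g\|_q.$$
This is summable over $m\approx2^k$, $j>k$ and $k>0$.

Finally, for $a,b\in\Z$ let $V_{a,b}$ be the sum of $|H_k^m(\Delta_jf,g_{j-m})|$ over those $k,m,j$ in the above ranges for which
$$2^{k-a}\le j<2^{k-a+1},\qquad2^{k-b}\le1+|j-m|<2^{k-b+1}.$$
Since $j,m\ls2^k$, only $a,b\ge-C$ occur. Put
$$F_l=\Big(\sum_{2^l\le j<2^{l+1}}|\Delta_jf|^2\Big)^{1/2},\qquad G_l=\Big(\sum_{2^l\le1+|i|<2^{l+1}}|g_i|^2\Big)^{1/2}.$$
The Cauchy--Schwarz inequality in $j$ gives $V_{a,b}\ls\sum_kA_k(F_{k-a},G_{k-b})$. So by Lemma \ref{vec}, $\|V_{a,b}\|_r\ls\|f\|_p\|g\|_q$ for all admissible exponents. On the other hand, $H^m_k$ has norm $O(2^{-k})$. Summing over $j$ and $i=j-m$, we obtain
$$\|V_{a,b}\|_1\ls\sum_k2^{-k}\,2^{(k-a)/2}\|F_{k-a}\|_2\,2^{(k-b)/2}\|G_{k-b}\|_2\ls2^{-(a+b)/2}\|f\|_2\|g\|_2.$$
Interpolation gives $\|V_{a,b}\|_r\ls2^{-\epsilon(a+b)}\|f\|_p\|g\|_q$ for all admissible exponents. Summing over $a,b\ge-C$ proves (b).
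\end{proof}

\end{document}
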